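\documentclass[11pt]{article}
\usepackage{jheppub}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\iw}{\mathfrak{i}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rHC}{\overline{HC}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vac}{|0\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Non-abelian boundary monopoles \& celestial chiral algebras}
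\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Garner and Paquette proposed that boundary monopoles of a 3d holomorphic-topological theory give a non-perturbative completion of the celestial chiral algebra, and described this completion for abelian gauge theory. We construct it for self-dual Yang-Mills theory with any simple gauge group. To do so, we give an explicit vertex algebra structure on the Dolbeault homology of the affine Grassmannian at level zero, with arbitrary matter. The celestial algebra turns out not to be a simple current extension of a quotient of the perturbative one. The monopoles remove every gluon and leave a freely generated algebra of color singlets in negative ghost number. For $SU(N)$ we find all generators and OPEs down to ghost number $2-N$, and hence the entire algebra at large $N$, in terms of differential forms on twistor space. We also classify the spectral flow modules attached to 4d monopoles and find the images of the monopole operators in the non-perturbative algebra.}

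\begin{document}
\maketitle

\section{Introduction}

The holomorphic collinear limits of four-dimensional gauge theory are encoded in a chiral algebra on the celestial sphere \cite{GHPS}. For self-dual theories this algebra can be derived on twistor space, and its correlators compute form factors \cite{CP}. Much is now known perturbatively: when the twistorial anomaly \cite{Costello} cancels, the OPEs have been found to all loop orders \cite{FP}. Scattering in a fixed self-dual dyon background is also understood at tree level \cite{ABMS,GP2}. Much less is known about how monopoles change the algebra itself.

Garner and Paquette \cite{GP} approached this question by reducing the twistorial theory to three dimensions. The celestial algebra then lives on a Dirichlet boundary of a holomorphic-topological gauge theory at level zero, and such a boundary supports monopole operators \cite{DGP}. According to a proposal of Costello, Dimofte and Gaiotto \cite{CDG}, the full space of boundary operators is the Dolbeault homology
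\be\label{eq:proposal}
H_{\bullet,\overline{\partial}}(\Gr_G,\CW)
\ee
of the affine Grassmannian, with coefficients in the bundle associated to the matter algebra $\CW$. For abelian $G$ this leads to an extension of the celestial algebra by spectral flow modules \cite{GP}. For non-abelian $G$, the same paper found the spectral flow automorphisms produced by a 4d monopole and left \eqref{eq:proposal} open. It suggested that the answer is a simple current extension of a quotient of the perturbative algebra.

The 3d literature covers pure gauge theory, where one finds the WZW algebra \cite{CDG}, and abelian theories with matter \cite{Zeng,BCDN}. For non-abelian theories with Nahm pole boundary conditions, Yoshida \cite{Yoshida} has recently computed the magnetic sectors and given sufficient conditions for them to form a vertex algebra. The closest mathematical work is Teleman's Borel-Weil-Bott theory \cite{Tel95,Tel98} and the computation of the Hodge cohomology of $\Gr_G$ by Fishel, Grojnowski and Teleman \cite{FGT}. The latter determines the vector space \eqref{eq:proposal} for one adjoint fermion.

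In this paper we treat the non-abelian problem for every connected group $G$ with simple Lie algebra $\fg$. Homological degree $n$ corresponds to ghost number $-n$. We prove the following.
\begin{enumerate}
\item For any matter algebra $\CW$, the space \eqref{eq:proposal} is $\C[\pi_1(G)]\otimes H_\bullet(\fg[z],\fg;\CW)$. The explicit formula \eqref{eq:OPE} makes it a vertex superalgebra.
\item For self-dual Yang-Mills theory, $\CN=H_\bullet(\fg[z],\fg;\CW)$ is freely generated by fields whose OPEs close linearly. Its degree zero part is $\C$. Its degree one part consists of polar parts of one-forms modulo exact forms, see \eqref{eq:low}. It is infinite dimensional in every degree $n>0$, so the form suggested in \cite{GP} holds only in ghost number zero.
\item For $SU(N)$, the generators of degree $n\leq N-2$ are those of Table \ref{table:gens}, and their OPEs are regular in this range. This determines the whole algebra at $N=\infty$. For $SU(2)$ we exhibit a singular OPE.
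\item The spectral flow module defined by a twistorial transition function $g(z;v)$ is classified by the point $g(z;0)\in\Gr_G$. Non-perturbatively, the corresponding monopole operator retains only its class in $\pi_1(G)$.
\end{enumerate}
As in \cite{GP}, we start from the tree-level algebra and take \eqref{eq:proposal} as the definition of the non-perturbative space of operators. We do not derive that proposal from a path integral.

Section \ref{sec:3d} concerns general 3d gauge theories at level zero and proves the first statement. Section \ref{sec:celestial} proves the second and third, and Section \ref{sec:4d} the fourth. We close with open problems. Appendix \ref{app} computes the cyclic homology groups that we need, and Table \ref{table:symbols} lists recurring notation.

\begin{table}[h!]
\centering
\begin{tabular}{c|c}
$\CO=\C[\![z]\!]$, $\CK=\C(\!(z)\!)$ & Taylor and Laurent series\\
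$\Gr_G=G_\CK/G_\CO$, $\Fl=G_\CK/I$ & affine Grassmannian and affine flag variety\\
$C(E)$, $H(E)$ & chains and homology of $(\fg[z],\fg)$ with values in $E$\\
$A=\C[v^{\dot1},v^{\dot2},\epsilon]/(\epsilon^2)=\C\oplus\fm$ & algebra labeling the soft modes of both helicities\\
$\CV$, $\CN$ & perturbative and non-perturbative celestial algebras\\
$n$, $d$ & homological degree; total degree in $v^{\dot\alpha}$ and $\epsilon$\\
$T$ & translation operator of a vertex algebra
\end{tabular}
\caption{Notation used throughout.}
\label{table:symbols}
\end{table}

\section{Boundary Monopoles at Level Zero}\label{sec:3d}

We first convert \eqref{eq:proposal} into Lie algebra homology and then construct its OPEs. The two isomorphisms that we use, \eqref{eq:fact} and \eqref{eq:compare}, are level zero forms of results in \cite{Tel95,Tel98,FGT}. We give a direct proof because we need the specific maps. Unless stated otherwise, $G$ is simply connected.

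\subsection{The Dirichlet boundary algebra}

By a \emph{local module} we mean a union of finite-dimensional algebraic representations of $G_\CO$. Equivalently, it is a union of finite-dimensional $\fg[z]$-modules, each killed by some $z^k\fg[z]$. A \emph{matter algebra} is a vertex superalgebra $\CW$ that is a local module, with invariant vacuum, such that $X\in\fg[z]$ acts by even operators satisfying
\be\label{eq:ward}
X(z)\cdot Y(a,x)b=Y\big(X(z+x)\cdot a,x\big)b+Y(a,x)\,X(z)\cdot b\,.
\ee
The perturbative boundary algebra is obtained by adjoining to $\CW$ level zero currents that generate this action.

A finite-dimensional local module $E$ defines a bundle $\CE=G_\CK\times_{G_\CO}E$ on $\Gr_G$. Its Dolbeault homology is the continuous dual of coherent cohomology,
\be
H_{n,\overline{\partial}}(\Gr_G,E)=\varinjlim_S\, H^n(S,\CE^*)^*\,,
\ee
where $S$ runs over finite unions of Schubert varieties. Direct limits extend this to all local modules.

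For a $\fg[z]$-module $E$ that is a sum of finite-dimensional $\fg$-modules, we write
\be
C(E)=\big(\Lambda^\bullet(\fg[z]/\fg)\otimes E\big)_\fg\,,\qquad H(E)=H_\bullet(\fg[z],\fg;E)
\ee
for the relative Chevalley-Eilenberg complex and its homology. The subscript $\fg$ denotes coinvariants. Homological degree contributes to parity in the usual way.

We rely on two classical results. The first, due to Kumar and Mathieu, is that every Schubert variety $S$ in an affine flag variety has $H^\bullet(S,\CO_S)=\C$, in degree zero \cite[Chapter 8]{Kumar}.

The second is the theorem of Garland and Lepowsky \cite{GL}. The homology $H_\bullet(z\fg[z])$ is a sum of distinct irreducible $\fg$-modules, one for each point of the coroot lattice, and the trivial module occurs only in $H_0$. In particular $H(\C)=\C$. For $\fsl_2$, the group $H_n(z\fg[z])$ has spin $n$ and degree $n(n+1)/2$ in $z$. The associated minimal resolution of $\C$ shows that $H(E)$ is also computed, naturally in $E$, by a smaller complex with terms
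\be\label{eq:small}
\big(H_n(z\fg[z])\otimes E\big)_\fg\,.
\ee

\subsection{A reflection argument}

We adapt Demazure's proof of Bott's theorem \cite{Demazure}. Choose Cartan and Borel subalgebras $\fh\subset\fb$, with simple roots $\alpha_1,\dots,\alpha_\ell$, Chevalley generators $e_i,f_i$, and highest root $\theta$. Set
\be
\alpha_0=-\theta\,,\qquad e_0=zf_\theta\,,\qquad f_0=z^{-1}e_\theta\,.
\ee
Let $I\subset G_\CO$ be the Iwahori subgroup and $\iw=\fb\oplus z\fg[z]$. For $0\leq i\leq\ell$ we have $\iw\oplus\C f_i=\fl_i\ltimes\fu_i$, where $\fl_i=\fh\oplus\C e_i\oplus\C f_i$ and $\fu_i$ is the sum of the other positive affine root spaces. We denote the corresponding parahoric subgroup by $P_i$ and its Levi quotient by $L_i$.

A \emph{wall module} is an $I$-module $\C_\mu\otimes Q$, where $Q$ is an irreducible representation of some $L_i$ and $\langle\mu,\alpha_i^\vee\rangle=-1$. We will use the following \emph{reflection principle}.

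\begin{quote}\itshape
Suppose a property of finite-dimensional $I$-modules holds for $\C$ and for all wall modules, and passes from any two terms of a short exact sequence to the third. Then it holds for all finite-dimensional $I$-modules.
\end{quote}

Since $I$ is pro-solvable, it suffices to treat characters $\C_\lambda$. We induct on $|\lambda|^2$. If $\lambda\neq0$, there is an $i$ with $\langle\lambda,\alpha_i^\vee\rangle=-s-1$ and $s\geq0$. Indeed, some $i\geq1$ works if $\lambda$ is not dominant, and $i=0$ works if it is. As $G$ is simply connected, there is a weight $\mu$ with $\langle\mu,\alpha_i^\vee\rangle=-1$. Let $Q$ have lowest weight $\lambda-\mu$. The composition factors of $\C_\mu\otimes Q$ are $\C_{\lambda+j\alpha_i}$ for $0\leq j\leq s$, and
\be
|\lambda+j\alpha_i|^2-|\lambda|^2=j(j-s-1)|\alpha_i|^2<0\qquad(1\leq j\leq s)\,.
\ee
The property therefore holds for the kernel of $\C_\mu\otimes Q\to\C_\lambda$, and hence for $\C_\lambda$. This proves the principle.

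Write $H^I(E)=H_\bullet(\iw,\fh;E)$. Whenever $H(E)$ is defined, the inclusion of pairs gives $H^I(E)\cong H(E)$. This follows from the Hochschild-Serre spectral sequence for the ideal $z\fg[z]$ and Kostant's formula $H_\bullet(\fb,\fh;Q)=Q_\fg$ for finite-dimensional $\fg$-modules $Q$.

Call a $\fg[z^{\pm1}]$-module $F$ \emph{integrable} if $\fh$ acts diagonalizably and all $e_i,f_i$ act locally nilpotently. For such an $F$, including $F=\C$, and any wall module,
\be\label{eq:vanish}
H^I(\C_\mu\otimes Q\otimes F)=0\,.
\ee
To see this, note that the chain complex is the cone of
\be
e_i:\big(\Lambda^\bullet\fu_i\otimes Q\otimes F\big)_{-\mu-\alpha_i}\longrightarrow\big(\Lambda^\bullet\fu_i\otimes Q\otimes F\big)_{-\mu}\,,
\ee
where subscripts denote weight spaces. This is the raising operator from $\fsl_2$ weight $-1$ to weight $+1$ in a sum of finite-dimensional $\fl_i$-modules, so it is bijective.

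\subsubsection{Factorization}

The diagonal map of $\fg[z]$ induces a chain map $\kappa:C(E\otimes F)\to C(E)\otimes C(F)$. \emph{If $E$ is local and $F$ is integrable, then}
\be\label{eq:fact}
\kappa:H(E\otimes F)\xrightarrow{\ \sim\ }H(E)\otimes H(F)\,.
\ee
We may take $E$ finite dimensional and prove the same statement for $H^I$ and all $I$-modules $E$. The map is compatible with long exact sequences in $E$. It is an isomorphism for $E=\C$, because $H^I(\C)=\C$ and the counit is a left inverse of $\kappa$. Both sides vanish on wall modules by \eqref{eq:vanish}. The five lemma and the reflection principle give \eqref{eq:fact}.

\subsubsection{The space of boundary operators}\label{sec:space}

\emph{For every local module $E$ there is a natural isomorphism}
\be\label{eq:compare}
H_{\bullet,\overline{\partial}}(\Gr_G,E)\cong H(E)\,,
\ee
\emph{and $G_\CK$ acts trivially on this space.}

Let $E$ first be a finite-dimensional $I$-module. By \eqref{eq:vanish} and the reflection principle, $H^I(E)$ is finite dimensional. The algebraic group cohomology $H^\bullet(I;E^*)$ is computed by continuous cochains of $(\iw,\fh)$ \cite{Hochschild}. For a character $E$, it is therefore the dual of $H^I(E)$ taken degree by degree in $z$, which is the full dual. The five lemma gives $H^\bullet(I;E^*)=H^I(E)^*$ for every $E$.

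Forming associated bundles on $\Fl$ is an exact functor. It induces maps $H^\bullet(I;E^*)\to H^\bullet(S,\CE^*)$, whose duals assemble into
\be\label{eq:flag}
H_{\bullet,\overline{\partial}}(\Fl,E)\longrightarrow H^I(E)\,.
\ee
This map respects long exact sequences. It is invariant under $G_\CK$, since left translations are automorphisms of the $I$-bundle $G_\CK\to\Fl$. For $E=\C$ it is an isomorphism by the two classical results above.

For a wall module, $\CE^*$ restricts to a sum of copies of $\CO(-1)$ on each $\mathbb{P}^1$ fiber of $\Fl\to G_\CK/P_i$. Every Schubert variety lies in one that is a union of such fibers, so the source of \eqref{eq:flag} vanishes. The target vanishes by \eqref{eq:vanish}. Thus \eqref{eq:flag} is always an isomorphism.

Finally, $\Fl\to\Gr_G$ has fibers $G/B$, so pulling back a bundle does not change its cohomology. This proves \eqref{eq:compare}.

If $G$ is not simply connected, the components of $\Gr_G$ are labeled by $\pi_1(G)$. Each is a translate of the affine Grassmannian of the universal cover, and $\CE$ is $G_\CK$-equivariant. Hence
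\be\label{eq:pi1}
H_{\bullet,\overline{\partial}}(\Gr_G,E)\cong\C[\pi_1(G)]\otimes H(E)\,,
\ee
where $G_\CK$ acts through its group of components $\pi_1(G)$ on the first factor.

\subsection{Operator products}\label{sec:OPE}

Let $k$ be a commutative $\C$-algebra and $x_1,\dots,x_r\in k$. We define $C(x_1,\dots,x_r)$ to be the complex $C(\CW^{\otimes r}\otimes k)$ in which $X(z)$ acts on the $j$th factor as $X(z+x_j)$. A common shift of the $x_j$ can be absorbed by shifting $z$ in the exterior factors. The homomorphism $X\mapsto(X(z+x_j))_j$ induces
\be
\kappa:C(x_1,\dots,x_r)\longrightarrow C(\CW)^{\otimes r}\otimes k\,.
\ee

This is a quasi-isomorphism when all differences $x_i-x_j$ are invertible. Indeed, shift so that $x_r=0$. Expanding $(z+x_j)^{-1}$ in $z$ makes the other factors a $\fg[z^{\pm1}]$-module. It is a union of modules with finitely many $\fh$-weights, so it is integrable. We can therefore split off the last factor by \eqref{eq:fact} and induct on $r$.

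Now take $k=\C[x^{\pm1}]$. By \eqref{eq:ward}, the OPE of $\CW$ gives a chain map
\be
\mathsf{m}:C(x,0)\longrightarrow C(\CW)(\!(x)\!)\,,\qquad\omega\otimes a\otimes b\longmapsto\omega\otimes Y(a,x)b\,,
\ee
where $\omega$ is the exterior factor. For $a,b\in H(\CW)$ we define
\be\label{eq:OPE}
Y(a,x)b=\mathsf{m}\,\kappa^{-1}(a\otimes b)\in H(\CW)(\!(x)\!)\,.
\ee
This definition is modeled on the collision of two copies of $\Gr_G$ in the Beilinson-Drinfeld Grassmannian \cite{BD,CDG}. \emph{The product \eqref{eq:OPE} makes $H(\CW)$ a vertex superalgebra, whose vacuum is the class of $\vac$.} We check the axioms in turn.

\subsubsection{The vacuum}

Inserting $\vac$ in the first slot sends a cycle $b$ to a cycle in $C(x,0)$. Since $H(\C)=\C$, its image under $\kappa$ represents $\vac\otimes b$. Its image under $\mathsf m$ is $b$. Thus $Y(\vac,x)$ is the identity.

Similarly, $\kappa^{-1}(a\otimes\vac)$ is represented by inserting $\vac$ in the second slot and replacing $z$ by $z-x$ in the exterior factors of $a$. Applying $\mathsf m$ gives a power series with constant term $a$, as required. Its linear term shows that $T$ is induced by the translation operator of $\CW$ together with $-\partial_z$ on $\fg[z]$.

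\subsubsection{The Jacobi identity}

The Jacobi identity is equivalent to the statement that
\be\label{eq:three}
Y(a,x)Y(b,y)c\,,\qquad(-1)^{|a||b|}Y(b,y)Y(a,x)c\,,\qquad Y(Y(a,x-y)b,y)c
\ee
are the three expansions of one power series in $x,y$, divided by powers of $x$, $y$ and $x-y$ \cite[Chapter 3]{FBZ}. Take $k=\C[x^{\pm1},y^{\pm1},(x-y)^{-1}]$. This property of $\CW$, together with \eqref{eq:ward}, gives a chain map
\be
\mathsf m_3:C(x,y,0)\longrightarrow C(\CW)[\![x,y]\!][x^{-1},y^{-1},(x-y)^{-1}]\,.
\ee
Forming power series and localizing are exact operations. For $a,b,c\in H(\CW)$, the class $\mathsf m_3\kappa^{-1}(a\otimes b\otimes c)$ is thus a series of the required kind with coefficients in $H(\CW)$. We show that its expansions are \eqref{eq:three}.

The expansion of $\mathsf m_3$ for small $y$ factors as
\be
C(x,y,0)\xrightarrow{\ \mathsf m_{23}\ }C(x,0)(\!(y)\!)\xrightarrow{\ \mathsf m\ }C(\CW)(\!(x)\!)(\!(y)\!)\,,
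\ee
where $\mathsf m_{23}$ multiplies the last two slots. Let $\kappa_1$ be the map to $C(\CW)\otimes C(y,0)$ induced by $X\mapsto(X(z+x),X(z))$. The three-point map $\kappa$ equals $(1\otimes\kappa)\kappa_1$, so $\kappa_1$ sends $\kappa^{-1}(a\otimes b\otimes c)$ to $a\otimes\kappa^{-1}(b\otimes c)$. Moreover,
\be
\kappa\,\mathsf m_{23}=(1\otimes\mathsf m)\,\kappa_1
\ee
on chains, because the maps $\kappa$ act only on exterior factors and the maps $\mathsf m$ act only on coefficients. Hence $\mathsf m_{23}$ sends our class to $\kappa^{-1}(a\otimes Y(b,y)c)$. Applying $\mathsf m$ gives the first series in \eqref{eq:three}.

Exchanging the first two slots gives the second series. For the third, put $t=x-y$, expand for small $t$, and multiply the first two slots by a map $\mathsf m_{12}:C(x,y,0)\to C(y,0)(\!(t)\!)$. The homomorphism $X\mapsto(X(z+y),X(z))$ gives a map $\kappa_3$ to $C(t,0)\otimes C(\CW)$. As before, $\kappa=(\kappa\otimes1)\kappa_3$ and $\kappa\,\mathsf m_{12}=(\mathsf m\otimes1)\kappa_3$. The expansion is therefore $Y(Y(a,t)b,y)c$, which completes the proof.

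The construction is natural for homomorphisms of pairs $(\fg,\CW)$. It also applies to $(\fg\oplus\fg',\CW\otimes\CW')$, where every complex and map is a tensor product. For general $G$ monopole numbers add, and we give \eqref{eq:pi1} the tensor product structure with the commutative algebra $\C[\pi_1(G)]$.

\section{The Non-perturbative Celestial Chiral Algebra}\label{sec:celestial}

\subsection{Self-dual gauge theory in 3d}

The tree-level celestial algebra $\CV$ of self-dual Yang-Mills theory is the level zero current algebra of $\fg\otimes A$ \cite{CP,GP}, where
\be
A=\C[v^{\dot1},v^{\dot2},\epsilon]/(\epsilon^2)=\C\oplus\fm\,,\qquad\fm=(v^{\dot1},v^{\dot2},\epsilon)\,.
\ee
For a polynomial $f(v)$, the modes of the positive and negative helicity gluons $J_a[f]$ and $\widetilde J_a[f]$ are $t_a\otimes fz^j$ and $t_a\otimes\epsilon fz^j$. We call the total degree $d$ in $v^{\dot\alpha}$ and $\epsilon$ the \emph{mode degree}.

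The 3d gauge group is $G[\![v^{\dot\alpha}]\!]=G\ltimes U$, with $U$ pro-unipotent. Its affine Grassmannian fibers over $\Gr_G$, with the affine spaces $U_\CK/U_\CO$ as fibers. In each mode degree, functions on a fiber are dual to the vacuum module of the currents $J[f]$ with $f(0)=0$. We read \eqref{eq:proposal} one mode degree at a time, so these currents are counted as matter. This matches the abelian analysis of \cite{GP}, where only $v$-independent loops produce new sectors.

Accordingly, let $\CW$ be the current algebra of $\fg\otimes\fm$. By Section \ref{sec:3d}, the non-perturbative celestial algebra is
\be
\CN_G=\C[\pi_1(G)]\otimes\CN\,,\qquad\CN=\bigoplus_{n\geq0}\CN_n=H(\CW)\,.
\ee
It consists of color singlets, since $G$ acts trivially. In each mode degree $\CW$ contains only finitely many types of $\fg$-module. The complex \eqref{eq:small} is therefore finite dimensional once $d$ and the degree in $z$ are fixed.

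\subsection{Free generation}\label{sec:free}

Let $\Delta:\CW\to\CW\otimes\CW$ be the coproduct for which the currents are primitive. Together with the diagonal of $\fg$, it induces a cocommutative coproduct on $\CN$. By naturality this coproduct is a vertex algebra homomorphism. The coalgebra $\CN$ is connected, because its $d=0$ part is $H(\C)=\C$.

Let $\CP=\Prim\CN$ be its space of primitive elements. \emph{The space $\CP$ is closed under $T$ and under singular OPEs, and ordered monomials in a basis of $\CP$ form a basis of $\CN$.} Products are normally ordered, and odd elements are not repeated.

This is the Milnor-Moore theorem for vertex bialgebras \cite{BG,HLX}. We include a proof that covers odd fields. For $a\in\CP$ every mode $a_{(j)}$ is a coderivation. Hence $Ta=a_{(-2)}\vac$ is primitive, and so is $a_{(j)}b$ for $b\in\CP$ and $j\geq0$. The commutator formula
\be
[a_{(-1)},b_{(-1)}]=\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}\big(T^{j+1}a_{(j)}b\big)_{(-1)}
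\ee
makes $\CP$ a Lie superalgebra. Acting on the vacuum gives a coalgebra map $U(\CP)\to\CN$.

A linear projection onto $\CP$ that kills the vacuum extends to a coalgebra map $\CN\to\mathrm{Sym}\,\CP$. This map is injective, since it is injective on primitives. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, the composite of the two maps is a coalgebra endomorphism of $\mathrm{Sym}\,\CP$. It is the identity on $\CP$ and is therefore bijective. Both maps are then bijective, as claimed.

\subsection{Reduction to the homology of current algebras}

To find $\CP$ we use factorization a second time. Define
\be
R_+=A[z]\ \subset\ R=\C[z]\oplus\fm[z^{\pm1}]\,,\qquad\fn=\fg\otimes\fm[z^{\pm1}]\,.
\ee
Let $B_+$ and $B$ be the chain complexes of $\fg\otimes R_+$ and $\fg\otimes R$ relative to $\fg$, with trivial coefficients. The module $\CW$ is induced from the trivial module of $\fg\otimes R_+$ to $\fg\otimes R=\fg[z]\ltimes\fn$. By Shapiro's lemma, inclusion of the vacuum gives a quasi-isomorphism
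\be\label{eq:shapiro}
B_+\xrightarrow{\ \sim\ }M:=C_\bullet(\fg\otimes R,\fg;\CW)=\big(\Lambda^\bullet(\fg[z]/\fg)\otimes\Lambda^\bullet\fn\otimes\CW\big)_\fg\,.
\ee

Write $d=d'+d''$, where $d'$ is carried by $\Lambda^\bullet\fn$ and $d''$ by $\CW$. The term of the differential in which $\fn$ acts on $\CW$ lowers $d'$, and all other terms preserve it. The part $d'=0$ is thus a subcomplex, equal to $C(\CW)$. The part $d''=0$ is a quotient complex, equal to $B$. The composite $B_+\to M\to B$ is the inclusion.

Filter $M$ by $d'$. This filtration is finite in each mode degree. Its associated graded is the total complex $C(\Lambda^\bullet\fn\otimes\CW)$, where $\Lambda^\bullet\fn$ is the chain complex of $\fn$. Each $\Lambda^j\fn$ is an integrable $\fg[z^{\pm1}]$-module, and $j\leq d'$. Applying \eqref{eq:fact} term by term shows that $\kappa:\operatorname{gr}M\to B\otimes C(\CW)$ is a quasi-isomorphism. Writing mode degrees as superscripts, we obtain
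\be\label{eq:gr}
H_\bullet(\operatorname{gr}M)^{d',d''}\cong H_\bullet(B)^{d'}\otimes\CN^{d''}\,.
\ee
This is an isomorphism of coalgebras, because $\kappa$ is a cocommutative coproduct followed by two projections.

The answers below involve the following cyclic homology groups, computed in Appendix \ref{app}. In positive mode degree the map $HC_n(R_+)\to HC_n(R)$ is injective, with cokernel
\be\label{eq:Z}
Z_n\cong\C[T]\otimes\Big(\rHC_n(A)\,\frac1z\ \oplus\ \rHC_{n-1}(A)\,\frac{\dd z}{z}\Big)\,.
\ee
The bar denotes the part with $d>0$. Table \ref{table:gens} lists the generators of $Z_n$ for $n\geq1$.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c}
generator & labels & degree $n$\\ \hline
$f\,\dd z/z$ & $f\in\Omega^0/\C$ & $1$\\
$\omega/z$ & $\omega\in\Omega^1/\dd\Omega^0$ & $1$\\
$\omega\,\dd z/z$ & $\omega\in\Omega^1/\dd\Omega^0$ & $2$\\
$\epsilon^{\otimes(2j+1)}\,\omega/z$ & $\omega\in\Omega^p$, $j\geq0$, $(j,p)\neq(0,0)$ & $2j+p$\\
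$\epsilon^{\otimes(2j+1)}\,\omega\,\dd z/z$ & $\omega\in\Omega^p$, $j\geq0$ & $2j+p+1$
\end{tabular}
\caption{Free generators of $\bigoplus_{n\geq1}Z_n$ over $\C[T]$. Here $\Omega^p$ denotes polynomial $p$-forms in the twistor fiber coordinates $v^{\dot\alpha}$, with $p=0,1,2$. A generator has ghost number $-n$ and parity $(-1)^n$.}
\label{table:gens}
\end{table}

\subsection{Ghost numbers $0$ and $-1$}

\emph{For every simple $\fg$,}
\be\label{eq:low}
\CN_0=\C\,,\qquad\CN_1\cong Z_1=\frac{\Omega^1_R}{\dd R+\Omega^1_{R_+}}\,,
\ee
where $\Omega^1_R$ is the module of K\"ahler differentials.

We may fix $d>0$. The complexes $B_+$ and $B$ then vanish for $n\leq1$, since the adjoint representation has no coinvariants. By \eqref{eq:shapiro} and \eqref{eq:gr}, neither $M$ nor $M'=M/C(\CW)$ has homology for $n\leq1$. The exact sequence $H_1(M')\to\CN_0\to H_0(M)$ shows that $\CN_0$ vanishes for $d>0$.

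It follows that the terms of \eqref{eq:gr} with $d',d''>0$ begin at $n=3$. Thus $H_2(M')=H_2(B)$, and the long exact sequence contains
\be
H_2(B_+)\longrightarrow H_2(B)\longrightarrow\CN_1\longrightarrow0\,.
\ee
Kassel's theorem \cite{Kassel84} states that $H_2(\fg\otimes D)=\Omega^1_D/\dd D=HC_1(D)$ for every commutative $\C$-algebra $D$. Passing to homology relative to $\fg$ does not change $H_2$, because $H_1(\fg)=H_2(\fg)=0$. This proves \eqref{eq:low}.

The perturbative algebra $\CV$ sits in ghost number zero, so its image in $\CN$ is $\C$ and every gluon is set to zero. On the other hand, Section \ref{sec:free} gives $\Lambda^n\CN_1\subset\CN_n$, so $\CN_n$ is infinite dimensional for every $n>0$. The simple current extension $\C[\pi_1(G)]$ of the quotient $\C$ accounts only for ghost number zero.

\subsection{The algebra for $SU(N)$}

Let $\CN(N)$ be the algebra for $\fg=\fsl_N$, and let $\CN(\infty)$ be the direct limit. \emph{There is an isomorphism of vertex superalgebras}
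\be\label{eq:largeN}
\CN(\infty)\cong\mathrm{Sym}\Big(\bigoplus_{n\geq1}Z_n\Big)\,,
\ee
\emph{where the right side is graded commutative, with regular OPEs. The map $\CN_n(N)\to\CN_n(\infty)$ is bijective for $n\leq N-2$ and surjective for $n=N-1$.} These ranges do not depend on the mode degree or the spin.

\subsubsection{The large $N$ limit}

Block sum of matrices gives a vertex algebra homomorphism $\CN(N)\otimes\CN(N)\to\CN(2N)$. Its restrictions to the two factors agree, because the two embeddings are conjugate and conjugation acts trivially on coinvariants. The two factors have regular OPEs with each other. Hence all OPEs in $\CN(\infty)$ are regular, and $\CN(\infty)=\mathrm{Sym}\,\CP$ by Section \ref{sec:free}. It remains to identify $\CP$ as a $\C[T]$-module.

We follow the Hopf algebra method of Loday and Quillen \cite{LQ}. At $N=\infty$, block sum defines products on the complexes $C(\CW)$, $M$, $\operatorname{gr}M$, $B$ and $B_+$. These products are well defined, associative and graded commutative, since permutation matrices act trivially on coinvariants. Each complex is thus a connected commutative and cocommutative differential graded Hopf algebra. Such a Hopf algebra is the symmetric algebra on its subcomplex of primitives, so $\Prim$ commutes with taking homology.

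The Hopf algebra underlying $M$ is bigraded by $(d',d'')$, which gives $\operatorname{gr}\Prim M=\Prim\operatorname{gr}M$. A primitive element in a tensor product of connected coalgebras is a sum of primitives from the two factors. By \eqref{eq:gr}, the part of $\Prim\operatorname{gr}M$ with $d',d''>0$ is therefore acyclic. For $d>0$, the map
\be
\Prim M/\Prim C(\CW)\longrightarrow\Prim B
\ee
is then a quasi-isomorphism. Using \eqref{eq:shapiro}, we obtain an exact sequence
\be\label{eq:LES}
\Prim H_{n+1}(B_+)\to\Prim H_{n+1}(B)\to\CP_n\to\Prim H_n(B_+)\to\Prim H_n(B)\,.
\ee
All maps commute with $T$, which is induced throughout by $-\partial_z$.

The Loday-Quillen-Tsygan theorem \cite{LQ,Tsygan} gives a natural isomorphism $\Prim H_{n+1}(\mathfrak{gl}_\infty(D))\cong HC_n(D)$ for a unital $\C$-algebra $D$. For commutative $D$ we have $\mathfrak{gl}_N(D)=(\fsl_N\otimes D)\oplus D$, so passing to $\fsl_\infty$ removes exactly $HC_0$. For augmented $D$ we have $H_\bullet(\fg\otimes D)\cong H_\bullet(\fg)\otimes H_\bullet(\fg\otimes D,\fg)$, so passing to relative homology removes only primitives with $d=0$.

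The first and last maps in \eqref{eq:LES} are consequently injective by \eqref{eq:Z}. We conclude that $\CP_n\cong Z_n$ for $n\geq1$, which proves \eqref{eq:largeN}.

\subsubsection{The stable range}

Call a chain map \emph{$s$-connected} if it is bijective on $H_n$ for $n<s$ and surjective on $H_s$. Equivalently, its cone has no homology for $n\leq s$. We consider the maps from rank $N$ to the limit.

By classical invariant theory, the invariant $n$-linear forms on $\fsl_N$ are spanned by products of traces of length at least two, and these are independent for $n\leq N$. The maps on $B$ and $B_+$ are thus isomorphisms in chain degrees $n\leq N$, so they are $N$-connected. By \eqref{eq:shapiro}, the same holds for $M$.

We show by induction on $d$ that the map on $C(\CW)$ is $(N-1)$-connected. The case $d=0$ is clear. For $d>0$, the graded pieces of $M'$ are given by \eqref{eq:gr} with $d'>0$ and $d''<d$. The map on the first factor is $N$-connected, and that factor begins at $n=2$. The map on the second factor is $(N-1)$-connected by induction. Their tensor product is therefore $N$-connected, and so is the map on $M'$.

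The long exact sequence of the cones for $0\to C(\CW)\to M\to M'\to0$ now shows that the map on $C(\CW)$ is $(N-1)$-connected. This is the stated range.

\subsubsection{A check}

We can test Table \ref{table:gens} directly against \eqref{eq:small}. Take $N\geq4$, restrict to the multidegree of $v^{\dot1}v^{\dot2}$, and let $q$ count powers of $z^{-1}$. This part of $\CW$ has character
\be
[\fg\otimes\fg]\,\frac{q^2}{(1-q)^2}+[\fg]\,\frac{q}{1-q}\,.
\ee
By the Garland-Lepowsky theorem, the Euler characteristic of \eqref{eq:small} replaces $[\fg]$ by $-q^{-1}$ and $[\fg\otimes\fg]$ by $1-2q^{-1}+2q^{-2}$. The result is
\be
\frac{q^2-2q+2}{(1-q)^2}-\frac1{1-q}=\frac1{(1-q)^2}-\frac1{1-q}-\frac q{1-q}+\frac1{1-q}\,.
\ee
The first term on the right counts products of the towers $v^{\dot1}\dd z/z$ and $v^{\dot2}\dd z/z$. The other three count the first three rows of the table, with $f=v^{\dot1}v^{\dot2}$ and $\omega=v^{\dot1}\dd v^{\dot2}$.

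\subsection{A singular OPE for $SU(2)$}

Outside the stable range, the map $\kappa^{-1}$ in \eqref{eq:OPE} can create poles that are absent in perturbation theory. Let $\fg=\fsl_2$. The states $\widetilde J_a[1]$ span a copy of $\fg$ killed by $z\fg[z]$, and their OPEs with one another are regular. The homology of this module is spanned by the odd class
\be
\psi=\sum_a zt^a\otimes\widetilde J_a[1]\,,
\ee
where $t^a$ is the basis dual to $t_a$. \emph{There is a nonzero $\chi\in\CN_2$ such that}
\be\label{eq:su2}
\psi(x)\,\psi(0)\sim\frac{\chi(0)}{x}\,.
\ee

Let $K\subset C(x,0)$ be the subcomplex with coefficients in $\fg\otimes\fg\otimes\C[x]$. We grade it by giving $x$ and the variable $z$ in the exterior factors degree one. The module $\fg\otimes\fg$ contains spins $0,1,2$ once each. Hence $K/xK$ has one class in each homological degree $0,1,2$, of grading $0,1,3$ respectively. As a complex of free, non-negatively graded $\C[x]$-modules, $K$ is homotopy equivalent to a minimal complex with corresponding generators $u_0,u_1,u_2$.

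After inverting $x$, factorization says that the homology of $K$ has rank one and lies in degree two. It follows that $u_2$ is a cycle. Since $\psi\otimes\psi$ has grading two, we may normalize $u_2$ so that $\kappa(u_2)=x\,\psi\otimes\psi$. Thus $Y(\psi,x)\psi=x^{-1}\mathsf m(u_2)$.

The series $\mathsf m(u_2)$ is regular at $x=0$. Its constant term $\chi$ is the element of \eqref{eq:small} given by the spin two part of ${:}\widetilde J[1]\widetilde J[1]{:}$. It is not a boundary, because states quadratic in $\widetilde J[1]$ contain no spin three. This proves \eqref{eq:su2}.

\section{The Fate of 4d Monopoles}\label{sec:4d}

We now return to the automorphisms of \cite{GP}. A transition function on twistor space, expanded about the zero section, is an element $g(z;v)\in G(\CK[\![v^{\dot\alpha}]\!])$. It acts on the modes of $\CV$ by conjugation. The example studied there is the $SU(2)$ monopole of momentum $p$,
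\be
g_p=\begin{pmatrix}ze^{\gamma_p}&\gamma_p^{-1}(e^{\gamma_p}-e^{-\gamma_p})\\0&z^{-1}e^{-\gamma_p}\end{pmatrix},\qquad\gamma_p=\tfrac i2v^{\dot\alpha}(p_{1\dot\alpha}/z-p_{2\dot\alpha})\,.
\ee
We allow arbitrary $G$ and $g$. Conjugation produces infinite sums of soft modes, so we use the completion $\widehat\CV=\prod_d\CV^d$. The spectral flow module $\sigma_g(\widehat\CV)$ is this space with a mode $X$ acting as $\Ad_{g^{-1}}X$. The monopole operator is the state $\sigma_g\vac$.

\subsection{Classification of spectral flow modules}

\emph{The modules $\sigma_g(\widehat\CV)$ and $\sigma_{g'}(\widehat\CV)$ are isomorphic if and only if $g(z;0)$ and $g'(z;0)$ define the same point of $\Gr_G$.}

Write $g=g_0e^\xi$, where $g_0=g(z;0)$ and $\xi\in\fg\otimes\CK[\![v^{\dot\alpha}]\!]$ vanishes at $v=0$. The operator $\xi$ raises the mode degree, so $e^\xi$ is an invertible operator on $\widehat\CV$. There is no central term, and therefore $\Ad_{g^{-1}}X=e^{-\xi}(\Ad_{g_0^{-1}}X)e^\xi$ as operators. Thus $e^\xi$ is an isomorphism
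\be\label{eq:coherent}
\sigma_g(\widehat\CV)\xrightarrow{\ \sim\ }\sigma_{g_0}(\widehat\CV)\,,\qquad\sigma_g\vac\longmapsto\sigma_{g_0}\big(e^\xi\vac\big)\,.
\ee
Since $G_\CO$ acts on $\widehat\CV$, the same argument shows that only the coset $g_0G_\CO$ matters.

For the converse, it suffices to suppose that $\sigma_h(\widehat\CV)\cong\widehat\CV$ with $h\in G_\CK$ and to show that $h\in G_\CO$. Such an isomorphism gives a nonzero vector of $\widehat\CV$ killed by $\Ad_h\fg[\![z]\!]$. An element of $\fg(\!(z)\!)$ with a pole acts injectively on each $\CV^d$, because its leading term in the PBW filtration is multiplication by its polar part in a polynomial ring. Hence $\Ad_h\fg[\![z]\!]\subset\fg[\![z]\!]$. In the Cartan decomposition $h\in G_\CO z^\nu G_\CO$, every root then pairs non-negatively with $\nu$. This forces $\nu=0$.

In particular, the modules $\sigma_{g_p}(\widehat\CV)$ are all isomorphic. By \eqref{eq:coherent}, the momentum $p$ labels a coherent state within a single module.

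\subsection{Monopole operators in the non-perturbative algebra}

The state on the right of \eqref{eq:coherent} lies in the completed fiber of the matter bundle over $g_0\in\Gr_G$. Pairing it with sections of the dual bundle defines a class in degree zero Dolbeault homology. This class is the translate by $g_0$ of the class of $e^\xi\vac$ at the base point. By \eqref{eq:low}, every term of $e^\xi\vac$ with $d>0$ is trivial in homology. Using \eqref{eq:pi1}, we find
\be
\big[\sigma_g\vac\big]=[g_0]\otimes\vac\in\C[\pi_1(G)]\otimes\CN\,.
\ee
For $SU(2)$, the monopole operators of \cite{GP} therefore all become the identity.

The automorphisms simplify in the same way. An element $\xi\in\fg\otimes\fm\otimes\CK$ acts on the matter bundle by $[h,w]\mapsto[h,(\Ad_{h^{-1}}\xi)w]$. The induced map $\fg\otimes\fm\otimes\CK\to\mathrm{End}(\CN_G)$ is $G$-equivariant. Its source is a sum of adjoint representations and $G$ acts trivially on its target, so it vanishes. Combining this with Section \ref{sec:space}, we see that \emph{the spectral flow by $g$ acts on $\CN_G$ as multiplication by $[g_0]\in\pi_1(G)$.}

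\section{Conclusions \& Speculations}

Abelian boundary monopoles enlarge the celestial chiral algebra while keeping the perturbative algebra intact. We have shown that non-abelian boundary monopoles, defined by the same prescription, remove the gluons and leave a freely generated algebra of singlets. Any 4d interpretation of that prescription will have to account for this. In particular, gluon scattering off a monopole cannot be computed by correlators of $\CN_G$, although it may still be computed by correlators of $\CV$ with the state \eqref{eq:coherent} inserted.

At finite rank we have an explicit complex and an explicit OPE in all degrees. We have a closed list of generators only for $n=1$ and, for $SU(N)$, for $n\leq N-2$. The OPE \eqref{eq:su2} shows that there is more structure beyond this range, and it would be interesting to find a full presentation for $SU(2)$.

Loop corrections remain open. They put the currents $J[1]$ into the OPEs of higher modes \cite{FP}, so $\CW$ is no longer a subalgebra and Section \ref{sec:OPE} must be generalized. The $\epsilon$-independent part of \eqref{eq:low} suggests what may happen. One-forms modulo exact forms are equivalent to closed two-forms, and the anomaly-cancelling axion of \cite{Costello} is valued in closed two-forms on twistor space. We speculate that, in the anomaly-free theory, the first two towers of Table \ref{table:gens} cancel against the two axion towers.

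\appendix
\section{Cyclic Homology Computations}\label{app}

We derive \eqref{eq:Z} and Table \ref{table:gens}. Background on cyclic homology can be found in \cite{Loday}.

We first show that $R\subset A[z^{\pm1}]$ induces an isomorphism on cyclic homology for $d>0$. Both rings have the form $S\oplus L$, with $L=\fm[z^{\pm1}]$ and with $S=\C[z]$ or $\C[z^{\pm1}]$. Filter the Connes complex by the number $r$ of tensor factors from $L$, so that $1\leq r\leq d$.

The $r$th graded piece consists of $r$ copies of $L$ joined in a circle by bar complexes of $S$, modulo cyclic rotation. Before taking this quotient, which is exact in characteristic zero, it computes a shift of
\be
\mathrm{Tor}^{S^{\otimes2r}}_\bullet\big(L^{\otimes r},S^{\otimes r}\big)\,.
\ee
Since $z$ acts invertibly on $L$, localizing $S$ at $z$ does not change these groups. The filtration is finite, so the claim follows.

Next let $D$ be a non-negatively graded algebra with $D^0=\C$. Goodwillie's theorem \cite{Goodwillie} says that the periodicity operator vanishes on the positive degree part $\rHC_\bullet(D)$. In that situation, Kassel's K\"unneth theorem \cite{Kassel87} gives
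\be\label{eq:kunneth}
HC_\bullet(D\otimes S)^{>0}\cong\rHC_\bullet(D)\otimes HH_\bullet(S)\,,
\ee
where the superscript refers to the grading of $D$. The isomorphism comes from replacing the positive degree mixed complex of $D$ by a free one. It is therefore natural for homomorphisms and derivations of $S$. For smooth $S$, the Hochschild-Kostant-Rosenberg theorem gives $HH_\bullet(S)=\Omega^\bullet_S$.

Apply \eqref{eq:kunneth} with $D=A$ to the inclusion $\C[z]\subset\C[z^{\pm1}]$. The induced map is injective. Its cokernel is $\rHC_\bullet(A)$ tensored with the polar parts of functions and one-forms in $z$. These polar parts are freely generated under $T=-\partial_z$ by $1/z$ and $\dd z/z$, which proves \eqref{eq:Z}.

It remains to compute $\rHC_\bullet(A)$. The part independent of $\epsilon$ is the reduced cyclic homology of $\C[v^{\dot\alpha}]$. This is $\Omega^0/\C$ for $n=0$, is $\Omega^1/\dd\Omega^0$ for $n=1$, and vanishes otherwise.

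For the rest, apply \eqref{eq:kunneth} with $D=\C[\epsilon]/(\epsilon^2)$ and $S=\C[v^{\dot\alpha}]$. The reduced Connes complex of $D$ has zero differential. Cyclic rotation acts on $\epsilon^{\otimes(n+1)}$ by $(-1)^n$, so $\rHC_\bullet(D)$ has basis $\epsilon^{\otimes(2j+1)}$, in degree $2j$. The $\epsilon$-dependent part of $\rHC_n(A)$ is thus
\be
\bigoplus_{2j+p=n}\epsilon^{\otimes(2j+1)}\,\Omega^p\,.
\ee
Substituting into \eqref{eq:Z} gives Table \ref{table:gens}.

\end{document}
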